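\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{df}{Def}[section]
\newtheorem{teo}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}

\newcommand{\eloise}{\exists\text{loise}}
\newcommand{\abelard}{\forall\text{belard}}
\newcommand{\See}{\mathrm{See}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\F}{\mathbb{F}}

\title{On equivalence and entailment between quantifier prefixes in IF Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Barbero characterized the declarations of independence between existential quantifiers that can be removed from an IF prefix without affecting any sentence. We extend his criterion to entailment between any two prefixes with the same universal variables, whatever their order and their slash sets. It follows that equivalence of arbitrary prefixes is decidable in polynomial time, and that two rules are complete for it.

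The hypothesis on universal variables cannot be dropped: entailment between arbitrary prefixes is undecidable, and over finite structures it is $\Pi^0_1$-complete. So is the validity of prenex IF sentences whose matrix is a conjunction of equalities between variables.

Finally, we answer Barbero's question about relevance in a fixed sentence. For each prefix and each such declaration, the problem is either trivial or exactly as hard as second-order validity.
\end{abstract}

\section*{Introduction and overview}

In Independence-Friendly (IF) logic \cite{HinSan89,ManSanSev2011}, the quantifier $(\exists y/Y)$ requires $y$ to be chosen without looking at the variables in $Y$. It is not always easy to tell what such a restriction forbids, because hidden values may be \emph{signalled} through other variables. Hodges' sentence \cite{Hod97}
\[
\forall u\exists x(\exists y/\{u\})(y=u)
\]
is valid, since $x$ can carry the value of $u$ to $y$. It ceases to be valid when $x$ is added to the slash set.

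Barbero \cite{Bar2013} calls a declaration of independence of $\exists y$ from $\exists x$ \emph{relevant} in a prefix if its removal changes the truth value of some sentence beginning with that prefix. His main theorem says that this happens exactly when the prefix contains a \emph{broken signalling sequence}. This is a route from a universal variable to $x$, all of whose members are hidden from $y$.

That theorem compares two prefixes which differ by one variable in one slash set. The general question is the following. Given two prefixes $\vec P,\vec Q$ over the same variables, does $\vec P\psi$ entail $\vec Q\psi$ for every $\psi$? New phenomena appear when a variable is universal in $\vec P$ and existential in $\vec Q$, for it then becomes available as a channel. For instance, we shall see that
\begin{equation}\label{FINP}
\forall u\forall d\forall e(\exists y/\{u\})(\exists z/\{d,e,y\})\psi
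\end{equation}
entails
\begin{equation}\label{FINQ}
\exists y\forall u\exists d\exists e(\exists z/\{u\})\psi
\end{equation}
for every $\psi$ on all finite domains, but on no infinite one.

Our purpose is to determine how far a syntactical criterion can go. We prove three things.
\begin{enumerate}
\item If $\vec P$ and $\vec Q$ have the same universal variables, entailment is characterized by a condition on signalling routes (Theorem \ref{CHAR}). Barbero's theorem is a special case. As a consequence, the equivalence of \emph{arbitrary} prefixes is decidable in polynomial time, and it is generated by his rule, its dual and the swapping of quantifiers (Theorem \ref{EQUIV}).
\item For arbitrary $\vec P$ and $\vec Q$, no effective criterion for entailment exists (Theorem \ref{UNDEC}). On domains of prime size, entailment between prefixes can express any first-order spectrum. This is the main result of the paper.
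\item Barbero asks what happens when the whole sentence is fixed, rather than the prefix alone. For every prefix in which the declaration is relevant, this problem is exactly as hard as second-order validity. It remains undecidable for quantifier-free matrices (Theorem \ref{FIXED}).
\end{enumerate}

Sound equivalence rules for IF logic are developed in \cite{CaiDecJan2009,ManSanSev2011}. Sevenster \cite{Sev2014} classified prefixes according to whether they can express NP-hard properties, and Barbero \cite{Bar2021} extended part of that classification to syntactical trees. These classifications concern the expressive power of a prefix, rather than the logical relations between two given ones.

The work closest to our second result comes from network coding. Li \cite{Li2022} proved that it is undecidable whether a network is solvable over \emph{some} nontrivial finite alphabet. Earlier results covered linear codes \cite{KuhYas2022} and networks with some alphabets of fixed size \cite{Li2021}. Entailment leads instead to solvability over \emph{every} alphabet, and hence to alphabets of prime size. Li's representation of a word problem by automorphisms of an abelian group is of no help there, since the automorphisms of a group of prime order commute. We show how to force the multiplication of the prime field. The known ingredients are credited where they are used.

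Section \ref{IFL} fixes the terminology. The criterion is proved in section \ref{TCR}, and section \ref{CONS} draws its consequences for equivalence, equilibrium semantics, non-prenex sentences and open formulas. Section \ref{TOW} contains the algebraic construction, from which undecidability is derived in section \ref{UND}. Section \ref{FIX} deals with fixed sentences.

\section{IF logic}\label{IFL}

We use the syntax of \cite{Bar2013}. Vocabularies are relational, equality is available, and negation occurs only in front of atoms. All sentences are \textbf{regular}: no variable is quantified twice along a branch, and a slash set contains only variables quantified above it. A quantifier, or its variable, \textbf{sees} those variables quantified above it which are not in its slash set.

A \textbf{strategy} for $\eloise$ in a structure $M$ consists of the following functions. For each existential quantifier, one chooses an element from the values of the variables which the quantifier sees. For each disjunction, one chooses a disjunct from the values of all variables quantified above it. The strategy is \textbf{winning} if every play that follows it ends in a true literal. Strategies for $\abelard$ are defined dually. A sentence is \textbf{true} if $\eloise$ has a winning strategy, \textbf{false} if $\abelard$ has one, and \textbf{undetermined} otherwise. Notice that the slash sets of existential quantifiers have no effect on falsity.

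For a prefix $\vec Q$ we write $\See_{\vec Q}(y)$ for the set of variables seen by $y$. The \textbf{dual} prefix $\vec Q^d$ is obtained by exchanging $\forall$ and $\exists$. If $x$ belongs to the slash set of $y$, then $\vec Q^{y\leftarrow x}$ is the result of removing it. A \textbf{matrix} for $\vec Q$ is any IF formula $\psi$ such that $\vec Q\psi$ is a regular sentence; it may contain quantifiers.

\begin{df}
Let $\vec P,\vec Q$ be prefixes with the same set $V$ of variables, and let $M$ be a nonempty set. We write $\vec P\models_M\vec Q$ if, for every matrix $\psi$ and every structure with domain $M$, the truth of $\vec P\psi$ implies that of $\vec Q\psi$. We say that $\vec P$ \textbf{entails} $\vec Q$, and write $\vec P\models\vec Q$, if this holds for all $M$. The prefixes are \textbf{strongly equivalent} if $\vec P\psi$ and $\vec Q\psi$ always have the same truth value.
\end{df}

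Falsity for $\vec Q$ corresponds to truth for $\vec Q^d$. Strong equivalence therefore amounts to mutual entailment of the two prefixes and of their duals.

\begin{df}
A \textbf{team of $\vec Q$} over $M$ is the set of all assignments in $M^V$ which follow some fixed choice of strategy functions for the existential quantifiers of $\vec Q$.
\end{df}

A set $T\subseteq M^V$ is a team of $\vec Q$ if and only if:
\begin{itemize}
\item[(T1)] every assignment to the universal variables extends to a member of $T$;
\item[(T2)] for each existential $y$, members of $T$ which agree on $\See_{\vec Q}(y)$ agree on $y$.
\end{itemize}
Indeed, (T2) provides strategy functions whose team includes $T$. That team contains just one extension of each assignment to the universal variables, so by (T1) it equals $T$.

\begin{lem}\label{TEAMS}
$\vec P\models_M\vec Q$ if and only if every team of $\vec P$ over $M$ includes a team of $\vec Q$.
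\end{lem}

\begin{proof}
The sentence $\vec P\psi$ is true if and only if there are a team $T$ of $\vec P$ and a strategy in $\psi$ which wins from every member of $T$. Such a strategy also wins from every member of a subset of $T$. This proves the implication from right to left. For the converse, let $\psi$ be an atom $R(\vec v)$ listing all of $V$, and interpret $R$ as the given team of $\vec P$.
\end{proof}

\section{The characterization result}\label{TCR}

\begin{df}
A \textbf{signalling chain} of $\vec Q$ is a sequence of variables $z_0,\dots,z_k$, with $k\geq0$, such that $z_0$ is universal, the others are existential, and each $z_{i+1}$ sees $z_i$. For $A\subseteq V$, the \textbf{closure} $\cl_{\vec Q}(A)$ is the set of those $z$ such that every signalling chain ending in $z$ meets $A$.
\end{df}

By looking at the penultimate member of a chain, we see that
\begin{equation}\label{REC}
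z\in\cl_{\vec Q}(A)\iff z\in A,\text{ or $z$ is existential and }\See_{\vec Q}(z)\subseteq\cl_{\vec Q}(A).
\end{equation}
So $\cl_{\vec Q}(A)$ is the least superset of $A$ which contains an existential variable whenever it contains everything which that variable sees. In particular, $\cl_{\vec Q}$ is monotone and idempotent, and it is computed in one pass through the prefix. It is Armstrong's closure \cite{Arm74} for the functional dependencies in (T2).

\begin{teo}\label{CHAR}
Let $\vec P,\vec Q$ have the same variables and the same universal variables. The following are equivalent.
\begin{itemize}
\item[(a)] $\vec P\models\vec Q$.
\item[(b)] $\vec P\models_M\vec Q$ for some $M$ with at least two elements.
\item[(c)] $y\in\cl_{\vec P}(\See_{\vec Q}(y))$ for every existential variable $y$.
\item[(d)] Over every set, every team of $\vec P$ is a team of $\vec Q$.
\end{itemize}
If (c) fails, there is a matrix $\psi_0$ in the empty vocabulary such that $\vec P\psi_0$ is valid, while $\vec Q\psi_0$ is true only in one-element structures.
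\end{teo}

\begin{proof}
Lemma \ref{TEAMS} gives (d)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial.

(c)$\Rightarrow$(d). Let $T$ be a team of $\vec P$. Condition (T1) is the same for both prefixes. Suppose that $s,s'\in T$ differ on an existential $y$. Each existential variable on which they differ sees, in $\vec P$, another variable on which they differ. Going backwards, we obtain a signalling chain of $\vec P$ which ends in $y$, and on all of whose members $s$ and $s'$ differ. By (c), one of these members belongs to $\See_{\vec Q}(y)$. So $T$ satisfies (T2) for $\vec Q$.

(b)$\Rightarrow$(c) follows from the last assertion, for which we adapt the test sentence of \cite{Bar2013}. Suppose that a signalling chain $u=z_0,\dots,z_k=y$ of $\vec P$, with $y$ existential, avoids $\See_{\vec Q}(y)$. Let $J$ be the set of existential variables in $\See_{\vec Q}(y)$, and put
\[
\psi_0=(\exists w/V)\Big(y=u\land\bigwedge_{z\in J}z=w\Big).
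\]
In $\vec P\psi_0$, $\eloise$ wins by copying $u$ along the chain and giving one fixed value to all her other variables.

Suppose that she wins $\vec Q\psi_0$ in a structure with at least two elements, and let $T$ be the team of $\vec Q$ which she uses. Since $w$ is constant, all the variables of $J$ are constant on $T$. Take two members of $T$ which differ on $u$ and agree on the other universal variables. They agree on $\See_{\vec Q}(y)$, and hence on $y$. One of them therefore violates $y=u$, a contradiction.
\end{proof}

\begin{cor}[Barbero \cite{Bar2013}]\label{BAR}
Let $x,y$ be existential in $\vec Q$, with $x$ in the slash set of $y$. Then $\vec Q$ and $\vec Q^{y\leftarrow x}$ are strongly equivalent if and only if $x\in\cl_{\vec Q}(\See_{\vec Q}(y))$.
\end{cor}

\begin{proof}
Only $\vec Q^{y\leftarrow x}\models\vec Q$ is in question. A chain of $\vec Q^{y\leftarrow x}$ ending in an existential variable meets the requirement of (c) through its penultimate member, unless it ends in $x,y$. So (c) says that every chain ending in $x$ meets $\See_{\vec Q}(y)$.
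\end{proof}

A chain which ends in $x$ and avoids $\See_{\vec Q}(y)$, followed by $y$, is precisely a broken signalling sequence in the sense of \cite{Bar2013}.

\section{Some consequences}\label{CONS}

Consider the following two transformations of a prefix $\vec Q$. In the first, $\cl$ stands for $\cl_{\vec Q}$ if $y$ is existential, and for $\cl_{\vec Q^d}$ if $y$ is universal.
\begin{itemize}
\item[(R1)] Add an earlier variable $x$ to the slash set of $y$, or remove it, provided that $x\in\cl(\See_{\vec Q}(y)\setminus\{x\})$.
\item[(R2)] Replace adjacent quantifiers $(Qu/U)(Q'v/W\cup\{u\})$, where $u\notin W$, by $(Q'v/W)(Qu/U\cup\{v\})$.
\end{itemize}
The proviso of (R1) forces $x$ and $y$ to be of the same kind, so (R1) is Barbero's rule together with its dual. (R2) is the usual swapping rule \cite{ManSanSev2011}. No further rule is needed.

\begin{teo}\label{EQUIV}
For any two prefixes $\vec P,\vec Q$ with the same variables, the following are equivalent.
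\begin{itemize}
\item[(a)] They are strongly equivalent.
\item[(b)] They give the same truth values in all structures with a two-element domain.
\item[(c)] They have the same universal variables, $\cl_{\vec P}=\cl_{\vec Q}$ and $\cl_{\vec P^d}=\cl_{\vec Q^d}$.
\item[(d)] One can be transformed into the other by (R1) and (R2).
\end{itemize}
Both strong equivalence and mutual entailment are decidable in polynomial time.
\end{teo}

\begin{proof}
(d)$\Rightarrow$(a). (R1) is sound by Corollary \ref{BAR} and its dual. (R2) does not change what any variable sees. The implication (a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). Suppose that $\vec P\models_M\vec Q$ with $|M|\geq2$. The team of $\vec P$ given by constant functions includes a team of $\vec Q$, so the universal variables of $\vec Q$ are universal in $\vec P$. Mutual entailment thus forces the universal variables to coincide, and it can then be tested in polynomial time by Theorem \ref{CHAR}(c). By the same condition, if $y$ is existential and $\See_{\vec Q}(y)\subseteq\cl_{\vec P}(A)$, then $y\in\cl_{\vec P}(A)$. Hence $\cl_{\vec Q}(A)\subseteq\cl_{\vec P}(A)$. The rest follows by symmetry and duality.

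(c)$\Rightarrow$(d). Enlarge the slash sets of both prefixes by (R1) for as long as possible. By the implications already proved, this preserves (c). We claim that each variable now sees the same set in both prefixes. (The argument is the familiar one for irredundant acyclic Horn theories; cf.\ \cite{HamKog95}.)

By duality we may take $y$ existential. Let $A=\See_{\vec P}(y)$ and $B=\See_{\vec Q}(y)$, and write $\cl$ for the common closure. Since $y\in\cl(B)\setminus B$, formula \eqref{REC} for $\vec P$ gives $A\subseteq\cl(B)$. Symmetrically, $B\subseteq\cl(A)$. So $A$ and $B$ have the same closure $C$. Put
\[
G=\{z\in C\mid z\text{ is universal, or }\See_{\vec P}(z)\not\subseteq C\}.
\]
By \eqref{REC}, every set with closure $C$ includes $G$. By induction along $\vec P$, we have $\cl(G)=C$. Any $x\in A\setminus G$ would belong to $\cl(A\setminus\{x\})$, and (R1) could be applied once more. So $A=G$, and likewise $B=G$.

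Only the order may still differ. If it does, two variables are adjacent in $\vec P$ and occur in the opposite order in $\vec Q$. Neither can see the other, so (R2) swaps them. This decreases the number of inversions, and we conclude by induction.
\end{proof}

The criterion also governs equilibrium semantics. For finite $M$, let $v(\varphi,M)$ be the minimax value of the semantic game for $\eloise$, in mixed strategies. It equals $1$ exactly when $\varphi$ is true, and $0$ exactly when $\varphi$ is false \cite{ManSanSev2011}.

\begin{cor}
Let $\vec P,\vec Q$ be as in Theorem \ref{CHAR}. Then $v(\vec P\psi,M)\leq v(\vec Q\psi,M)$ for all $\psi$ and all finite $M$ if and only if $\vec P\models\vec Q$ and $\vec Q^d\models\vec P^d$. In particular, strongly equivalent prefixes always give the same value.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{CHAR}(b), by considering the values $1$ and $0$. For sufficiency, describe a strategy of $\eloise$ by a team $T$ of the prefix and a strategy in $\psi$. Describe one of $\abelard$ by a team $T'$ of the dual prefix and a strategy in $\psi$. The play of the prefix is the unique member of $T\cap T'$, so the payoff depends only on these descriptions. By Theorem \ref{CHAR}(d), in passing from $\vec P$ to $\vec Q$, $\eloise$ loses no option and $\abelard$ gains none.
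\end{proof}

Next, let a \textbf{tree} be a regular syntactical tree of quantifiers, conjunctions and disjunctions, whose leaves are gaps to be filled with formulas \cite{Bar2021}. Entailment between two trees which differ only in their slash sets is defined by filling their gaps in the same way.

\begin{cor}
If the trees $\mathcal T,\mathcal T'$ differ only in their slash sets, then $\mathcal T$ entails $\mathcal T'$ if and only if, on every branch, the prefix formed by the quantifiers of $\mathcal T$ entails that formed by the quantifiers of $\mathcal T'$.
\end{cor}

\begin{proof}
Suppose that the condition fails on a branch, and fill the gap of that branch with $\psi_0$. As in \cite{Bar2013}, fill each other gap with a contradiction if its branch leaves ours at a disjunction, and with a validity if it leaves at a conjunction. The first sentence is then valid and the second is not.

Conversely, take a winning strategy for a completion of $\mathcal T$. For each occurrence of a quantifier $\exists y$ in $\mathcal T$, choose a branch through it. The strategy functions on this branch define a team. By Theorem \ref{CHAR}(d), on this team $y$ is a function of what it sees in $\mathcal T'$. Use that function at this occurrence, and keep the choices at disjunctions and inside the gaps. By induction on its length, every play which follows the new strategy follows the old one.
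\end{proof}

Open formulas need no separate treatment. In Hodges' semantics \cite{Hod97}, a set $X$ of assignments to the variables $\vec w$ satisfies $\vec P\psi$ if and only if, for some team $T$ of $\forall\vec w\vec P$, the members of $T$ which extend members of $X$ form a set satisfying $\psi$. By Lemma \ref{TEAMS}, entailment for all such $X$ is therefore the same as $\forall\vec w\vec P\models\forall\vec w\vec Q$.

\section{Towards undecidability}\label{TOW}

We now drop the hypothesis on universal variables. The example of the introduction shows that the size of the domain begins to matter. A team of the prefix in \eqref{FINP} is given by functions $y=f(d,e)$ and $z=g(u)$. If $M$ is finite, some fibre of $f$ has at least $|M|$ elements. In \eqref{FINQ}, $\eloise$ can then keep $y$ constant and encode $u$ by a point $(d,e)$ of that fibre. If $M$ is infinite, take $f$ injective and $g$ the identity. Keeping $y$ constant then forces $d$ and $e$ to be constant, so $z$ cannot copy $u$.

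We isolate the coding problems which arise in this way.

\begin{df}
A \textbf{system} consists of a finite set $X$ of \textbf{sources}, a finite set $Z$ of \textbf{unknowns} and a finite list of constraints. A \textbf{solution} over $M$ interprets each unknown as a function $M^X\to M$, and each source as the corresponding projection, so that all constraints hold. A \textbf{dependence} is a constraint $I\to a$, where $I\subseteq X\cup Z$ and $a\in X\cup Z$. It holds if any two points of $M^X$ at which all members of $I$ agree also give the same value to $a$.
\begin{itemize}
\item A \textbf{pure} system has only dependences as constraints.
\item An \textbf{additive} system is interpreted over a prime field $\F_p$. It may also have constraints $c\approx a+b$, where $f\approx g$ means that $f-g$ is constant.
\item A \textbf{polynomial} system is interpreted over $\F_p$. Besides dependences, it may have exact equations $a=1$, $c=a+b$ and $c=ab$.
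\end{itemize}
In the last two items, $a,b,c$ range over $X\cup Z$.
\end{df}

We write $f\sim g$ if each of the functions $f,g$ determines the other. Dependences are unaffected if a function is replaced by an equivalent one in this sense, or if the values of a source are renamed by a permutation. Adding unused sources does not affect solvability, since we can fix their values.

The goal of this section is the following theorem.

\begin{teo}\label{SPEC}
From a first-order sentence $\theta$ one can compute a pure system which, for every prime $p$, is solvable over a set of $p$ elements if and only if $\theta$ has a model with $p$ elements.
\end{teo}

It follows by composing Lemmas \ref{POLY}, \ref{ADD} and \ref{PURE}. None of the constructions depends on $p$.

\begin{lem}\label{POLY}
From $\theta$ one can compute a polynomial system which is solvable over $\F_p$ if and only if $\theta$ has a model with $p$ elements.
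\end{lem}

\begin{proof}
Replace each relational atom $R(\vec v)$ by $f_R(\vec v)=1$, and Skolemize. We obtain a sentence $\forall\vec x\chi$, with $\chi$ a Boolean combination of equations. Its function symbols can be interpreted in $\F_p$ so as to make it true exactly when $\theta$ has a model with $p$ elements.

Next we apply the normalization of Enderton and Walkoe \cite{End70,Wal70}. For the $i$-th occurrence $f(\vec t_i)$ of a function symbol, take new universal variables $\vec z_i$ and a new symbol $f_i$. Let $^\circ$ denote the replacement of each outermost occurrence by the corresponding $f_i(\vec z_i)$. Replace $\chi$ by
\[
\Big(\bigwedge_i\vec z_i=\vec t_i^{\,\circ}\ \Rightarrow\ \chi^\circ\Big)\land\bigwedge_{i,j}\big(\vec z_i=\vec z_j\Rightarrow f_i(\vec z_i)=f_j(\vec z_j)\big),
\]
where $i,j$ range over pairs of occurrences of the same symbol. The second conjunct makes all copies of a symbol coincide, so nothing has changed.

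Take the universal variables as sources, and each term $f_i(\vec z_i)$ as an unknown which is determined by $\vec z_i$. For each equation $a=b$ in the formula, introduce unknowns $e,d$ with
\[
(a-b)e=0,\qquad (a-b)d=1-e.
\]
These constraints can always be satisfied, and they force $e$ to be the truth value, $0$ or $1$, of $a=b$. Express negation by $1-e$ and conjunction by product, and require the value of the whole formula to be $1$. Auxiliary unknowns break all these equations into the three allowed forms.
\end{proof}

The difficulty lies in eliminating multiplication. Our constraints will force a product only up to a scalar factor $\lambda$, and we must exclude $\lambda=0$. For this we use a small system which needs a nonconstant Boolean function. The idea comes from the networks of Lehman and Lehman \cite{LehLeh2004}, which are solvable only when the size of the alphabet is a perfect power.

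Let $\mathcal G$ be the polynomial system with sources $x_1,x_2$, unknowns $h_i^j,e_{jk},b_{jk}$ (for $i\in\{1,2\}$ and $j,k\in\{0,1\}$), and constraints
\begin{gather*}
\{x_i\}\to h_i^j,\qquad \{h_i^0,h_i^1\}\to x_i,\\
\{e_{jk},b_{jk}\}\to h_1^j,\qquad \{e_{jk},b_{jk}\}\to h_2^k,\qquad b_{jk}=b_{jk}b_{jk}.
\end{gather*}

\begin{lem}\label{GADGET}
$\mathcal G$ is solvable over every $\F_p$. Its dependences cannot be satisfied over $\F_p$ with all the $b_{jk}$ constant.
\end{lem}

\begin{proof}
Let $n=\lceil\sqrt p\,\rceil$. Then $n\leq p$ and $n^2\leq2p$. The second inequality is checked directly for $p\leq5$, and follows from $(\sqrt p+1)^2\leq2p$ for $p\geq7$. Let $h_i^0,h_i^1$ be the digits of $x_i\in\{0,\dots,p-1\}$ in base $n$. Encode each pair $(h_1^j,h_2^k)$ injectively by $(e_{jk},b_{jk})\in\F_p\times\{0,1\}$. This is a solution.

Now take any functions satisfying the dependences. Since $(h_i^0,h_i^1)$ takes $p$ values and $p$ is not a square, one of $h_i^0,h_i^1$ takes more than $\sqrt p$ values. As $x_1$ and $x_2$ vary independently, some pair $(h_1^j,h_2^k)$ takes more than $p$ values. It cannot be determined by $e_{jk}$ alone.
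\end{proof}

\begin{lem}\label{ADD}
From a polynomial system $\mathcal S$ one can compute an additive system which is solvable over the same prime fields.
\end{lem}

\begin{proof}
Add a disjoint copy of $\mathcal G$ to $\mathcal S$; by Lemma \ref{GADGET}, this does not affect solvability. Let $X$ be the set of sources of the enlarged system, and $N$ the set of its sources and unknowns. The new system has the set of sources $W=X\cup\{w,s,t,q\}$.

\emph{Abbreviations.} We may use sums in place of variables, naming them by auxiliary unknowns. The additive constants so introduced are harmless. We may also write $a\approx b$, meaning $a\approx b+o$ with $\emptyset\to o$.

For an unknown $F$ which does not depend on $q$, and a source $v\neq q$, we can require that $F$ be \emph{affine in $v$}. To do so, add an unknown $F'$ with
\[
W\setminus\{v\}\to F',\qquad (W\setminus\{v,q\})\cup\{v+q\}\to F+F'.
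\]
When the other sources are fixed, these constraints give $F(v)+F'(q)=H(v+q)$ for some $H$. Taking $q=-v$, we find $F(v+1)-F(v)=H(1)-H(0)$. Over a prime field this makes $F$ affine. Conversely, if $F=\alpha v+\beta$ with $\alpha,\beta$ independent of $v$ and $q$, we can take $F'=\alpha q$.

\emph{The construction.} Keep the unknowns and the dependences of $\mathcal S$, and add $X\to a$ for each of these unknowns $a$. For $a\in N$, add an unknown $a^*$ with $X\cup\{w\}\to a^*$. Put $N'=N\cup\{w\}\cup\{a^*\mid a\in N\}$. Add an unknown $g$, and unknowns $\ell_a,\ell'_b,m_{a,b}$ for $a,b\in N'$, with the following constraints:
\begin{align}
&\{s,t\}\to g, && g\text{ affine in $s$ and in }t;\label{C1}\\
&X\cup\{w,t\}\to\ell_a, && \ell_a\text{ affine in }t,\quad\{a+s,t\}\to\ell_a+g;\label{C2}\\
&X\cup\{w,s\}\to\ell'_b, && \ell'_b\text{ affine in }s,\quad\{s,b+t\}\to\ell'_b+g;\label{C3}\\
&X\cup\{w\}\to m_{a,b}, && \{a+s,b+t\}\to m_{a,b}+\ell_a+\ell'_b+g.\label{C4}
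\end{align}
(Recovering a product from shifted arguments is a standard device of self-correction \cite{BLR93}.) For $a\in N$, require also
\begin{equation}\label{C5}
a^*\approx m_{a,w},\qquad a^*\approx m_{w,a}.
\end{equation}
Finally, replace the equations of $\mathcal S$ as follows:
\begin{equation}\label{C6}
\begin{array}{lcl}
a=1 &\text{by}& a^*\approx w,\\
c=a+b &\text{by}& c^*\approx a^*+b^*,\\
c=ab &\text{by}& c^*\approx m_{a,b^*}\ \text{ and }\ c\approx m_{a,b}.
\end{array}
\end{equation}

A solution of $\mathcal S$ extends to a solution of the new system by
\[
a^*=aw,\quad g=st,\quad \ell_a=at,\quad \ell'_b=sb,\quad m_{a,b}=ab.
\]

\emph{The converse.} Take any solution of the new system. By \eqref{C1}, there are $\lambda,\mu,\nu\in\F_p$ with
\[
g\approx\lambda st+\mu s+\nu t.
\]
The members of $N'$ do not depend on $s$ or $t$, so we may put $s=-a$ in the last dependence of \eqref{C2}. This shows that $\ell_a-\lambda at-\mu a$ is a function of $t$ alone, and it is affine in $t$. The same argument applies to \eqref{C3}. So there are constants $\kappa_a,\kappa'_b\in\F_p$ with
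\[
\ell_a\approx\lambda at+\mu a+\kappa_at,\qquad \ell'_b\approx\lambda sb+\nu b+\kappa'_bs.
\]
Now put $s=-a$ and $t=-b$ in \eqref{C4}. The sum occurring there becomes constant, and we obtain
\begin{equation}\label{PROD}
m_{a,b}\approx\lambda ab+\kappa_ab+\kappa'_ba\qquad(a,b\in N').
\end{equation}

For $a\in N$, define $\bar a=\lambda a+\kappa_a$; this is a function on $\F_p^X$. By \eqref{PROD}, the functions $m_{a,w}$ and $m_{w,a}$ are affine in $w$, with slopes $\bar a$ and $\lambda a+\kappa'_a$ respectively. So \eqref{C5} implies that $\kappa_a=\kappa'_a$, and that $a^*$ is affine in $w$ with slope $\bar a$. For $a,b\in N$ we have $m_{a,b^*}\approx\bar a\,b^*+\kappa'_{b^*}a$, whose slope in $w$ is $\bar a\bar b$. Comparing slopes in \eqref{C6}, we conclude that \emph{the functions $\bar a$ satisfy all the equations of $\mathcal S$ exactly}.

Suppose that $\lambda=0$, and let $b$ be one of the unknowns $b_{jk}$ of $\mathcal G$. From $\bar b=\bar b\bar b$ we get $\kappa_b\in\{0,1\}$. By \eqref{C6} and \eqref{PROD},
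\[
b\approx m_{b,b}\approx2\kappa_bb.
\]
Since $1-2\kappa_b=\pm1$, the function $b$ is constant. But the dependences of $\mathcal G$ were kept, so this contradicts Lemma \ref{GADGET}.

Hence $\lambda\neq0$, and $\bar a\sim a$ for all $a\in N$. The functions $\bar a$ therefore satisfy the dependences of $\mathcal S$ as well. Moreover, the functions $\bar x$, for $x\in X$, can be taken as new coordinates on $\F_p^X$. In these coordinates, the $\bar a$ form a solution of $\mathcal S$.
\end{proof}

It remains to eliminate addition. The first step of the next proof is a version of the well-known recovery of an abelian group from dependences \cite{DFZ2006,Li2022}.

\begin{lem}\label{PURE}
From an additive system $\mathcal S$ one can compute a pure system which, for every prime $p$, is solvable over a set of $p$ elements if and only if $\mathcal S$ is solvable over $\F_p$.
\end{lem}

\begin{proof}
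Let $X$ be the set of sources of $\mathcal S$, which we may suppose nonempty, and $Z$ its set of unknowns. The new set of sources is $W=X\cup\{r,r'\}$. For each nonempty $S\subseteq W$ we have a variable $L_S$. It is the source $v$ if $S=\{v\}$, and a new unknown otherwise. For disjoint nonempty $S,S'$, we require that any two of $L_S,L_{S'},L_{S\cup S'}$ determine the third.

For each $a\in X\cup Z$ we take unknowns $A_a,B_a,C_a$, with
\begin{gather}
X\cup\{r\}\to A_a,\qquad X\cup\{r'\}\to B_a,\label{D1}\\
X\cup\{L_{\{r,r'\}}\}\to C_a,\qquad X\cup\{C_a\}\to L_{\{r,r'\}},\label{D2}\\
\{A_a,r'\}\to C_a,\quad\{C_a,r'\}\to A_a,\quad\{B_a,r\}\to C_a,\quad\{C_a,r\}\to B_a.\label{D3}
\end{gather}
Finally, we require
\begin{equation}\label{D4}
\begin{array}{ll}
\{L_{\{x,r\}}\}\to A_x &\text{for each }x\in X,\\
\{A_b\mid b\in I\}\cup\{r\}\to A_a &\text{for each constraint $I\to a$ of }\mathcal S,\\
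\{A_a,B_b\}\to C_c &\text{for each constraint $c\approx a+b$ of }\mathcal S.
\end{array}
\end{equation}
A solution of $\mathcal S$ gives a solution of this system by
\[
L_S=\sum_{v\in S}v,\qquad A_a=a+r,\qquad B_a=a+r',\qquad C_a=a+r+r'.
\]
Conversely, take any solution over a set $M$ of $p$ elements.

\emph{Step 1: the group.} By induction on $|S|$, the function $L_S$ depends only on the coordinates in $S$. Write $L=L_W$. The constraints for $S$ and its complement give:
\begin{itemize}
\item[($*$)] two points which agree outside $S$ have the same value of $L$ if and only if they have the same value of $L_S$.
\end{itemize}
In particular, whether a given change of the coordinates in $S$ preserves $L$ does not depend on the other coordinates. Also, $L$ is a permutation of $M$ as a function of any single coordinate.

Fix a base point, and call $0$ the value of $L$ there. Rename the values of each source by the permutation which $L$ induces when that coordinate alone moves from the base point. The base point becomes $(0,\dots,0)$, and $L(0,\dots,a,\dots,0)=a$ for every position of $a$. Consequently, replacing $(a,0)$ by $(0,a)$ in any two coordinates preserves $L$, whatever the other coordinates are.

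Consider a point with $a$ in one coordinate, $b$ in another and $0$ elsewhere. Since $|W|\geq3$, the replacements just described can move $a$ and $b$ to any two distinct positions. So the value of $L$ does not depend on the positions; call it $a+b$. This operation is commutative and cancellative, and $0$ is neutral. Replacing $(a,b)$ by $(a+b,0)$ in any two coordinates preserves $L$. Applying this in two ways to three coordinates gives associativity. Thus $(M,+)$ is a group of order $p$, and we identify it with the additive group of $\F_p$. The function $L$ is the sum of all coordinates, and ($*$) gives $L_S\sim\sum_{v\in S}v$.

\emph{Step 2: the unknowns.} Fix $a\in X\cup Z$. By \eqref{D1} and \eqref{D2}, we have $A_a=\alpha(\vec x,r)$ and $C_a=\gamma(\vec x,r+r')$, where each $\gamma(\vec x,\cdot)$ is a permutation. By \eqref{D3}, for every $k\in\F_p$,
\[
\alpha(\vec x_1,r_1)=\alpha(\vec x_2,r_2)\iff\gamma(\vec x_1,r_1+k)=\gamma(\vec x_2,r_2+k).
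\]
Define $\hat a(\vec x)$ by $\gamma(\vec x,-\hat a(\vec x))=0$. The left side of the equivalence does not involve $k$, so $\gamma(\vec x,k-\hat a(\vec x))$ does not depend on $\vec x$. It is injective in $k$. Hence $C_a\sim\hat a+r+r'$. Using \eqref{D3} with $r'=0$, and then with $r=0$, we get $A_a\sim\hat a+r$ and $B_a\sim\hat a+r'$.

\emph{Step 3: the constraints.} We use the three lines of \eqref{D4} in turn. For a source $x$, the function $\hat x+r$ is determined by $x+r$; putting $r=-x$ gives $\hat x\approx x$. For a constraint $I\to a$, putting $r=0$ shows that the functions $\hat b$, for $b\in I$, determine $\hat a$. For a constraint $c\approx a+b$, the function $\hat c+r+r'$ is determined by $\hat a+r$ and $\hat b+r'$; putting $r=-\hat a$ and $r'=-\hat b$ gives $\hat c\approx\hat a+\hat b$. Additive constants do not affect any constraint, so the functions $\hat a$, for $a\in Z$, form a solution of $\mathcal S$.
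\end{proof}

\section{The undecidability result}\label{UND}

Let $\mathcal S$ be a pure system with sources $\vec x$, unknowns $\vec z$ and constraints $I_j\to a_j$, for $j=1,\dots,k$. Define
\begin{align*}
\vec P_{\mathcal S}&=\forall\vec x\,\forall\vec z\,(\exists y_1/Y_1)\dots(\exists y_k/Y_k),\\
\vec Q_{\mathcal S}&=\forall\vec x\,\exists\vec z\,(\exists y_1/Y'_1)\dots(\exists y_k/Y'_k).
\end{align*}
The slash sets are chosen so that $y_j$ sees exactly $a_j$ in $\vec P_{\mathcal S}$, and exactly $I_j$ in $\vec Q_{\mathcal S}$. Let $\varphi_{\mathcal S}$ be the sentence $\vec Q_{\mathcal S}\bigwedge_jy_j=a_j$.

\begin{lem}\label{TRANS}
For every nonempty set $M$ the following are equivalent:
\begin{itemize}
\item[(a)] $\mathcal S$ is solvable over $M$;
\item[(b)] $\vec P_{\mathcal S}\models_M\vec Q_{\mathcal S}$;
\item[(c)] $\varphi_{\mathcal S}$ is true in $M$.
\end{itemize}
If they hold for all sets of prime size, they hold for all $M$.
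\end{lem}

\begin{proof}
(a)$\Rightarrow$(b). A team of $\vec P_{\mathcal S}$ is given by functions $y_j=f_j(a_j)$. In $\vec Q_{\mathcal S}$, choose $\vec z$ according to a solution of $\mathcal S$. Then $a_j$ can be computed from $I_j$, so $\eloise$ can play $y_j=f_j(a_j)$. The resulting team is included in the given one, and Lemma \ref{TEAMS} applies.

(b)$\Rightarrow$(c) holds because $\vec P_{\mathcal S}\bigwedge_jy_j=a_j$ is valid. For (c)$\Rightarrow$(a), the functions which a winning strategy induces for $\vec z$ form a solution.

Solutions over $M$ and $M'$ combine coordinatewise into a solution over $M\times M'$, and one-element sets are trivial. So solvability for all prime sizes gives solvability for all finite sizes. Solutions are the models of a first-order sentence having a function symbol for each unknown. The compactness and L\"owenheim--Skolem theorems therefore give solutions in all infinite cardinalities.
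\end{proof}

\begin{teo}\label{UNDEC}
\begin{itemize}
\item[(a)] From a first-order sentence $\theta$ one can compute regular prefixes $\vec P,\vec Q$ such that, whenever $|M|$ is prime, $\vec P\models_M\vec Q$ if and only if $\theta$ has a model of size $|M|$.
\item[(b)] Entailment between regular prefixes is $\Pi^0_1$-hard, hence not recursively enumerable. Entailment over all finite domains is $\Pi^0_1$-complete.
\item[(c)] Validity is $\Pi^0_1$-complete for prenex IF sentences whose matrix is a conjunction of equalities between variables.
\end{itemize}
\end{teo}

\begin{proof}
Part (a) combines Theorem \ref{SPEC} and Lemma \ref{TRANS}.

Given a Turing machine, let $\theta$ say that the domain is linearly ordered, and that certain binary relations describe a square table of the computation on empty input, in which no halting state occurs. As in the proof of Trakhtenbrot's theorem, $\theta$ has a model with $n$ elements exactly when the machine does not halt within $n-1$ steps. Let $\mathcal S$ be the system given by Theorem \ref{SPEC}. If the machine never halts, the three conditions of Lemma \ref{TRANS} hold for all $M$. If it halts, they fail for all sufficiently large prime sizes. This proves all the lower bounds.

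For finite $M$, the relation $\vec P\models_M\vec Q$ is decidable by Lemma \ref{TEAMS}. This gives the upper bound in (b). An IF sentence in the empty vocabulary is true in $M$ exactly when its Skolem form has a model with domain $M$. As in Lemma \ref{TRANS}, it is therefore valid as soon as it is true in all finite sets. This gives the upper bound in (c).
\end{proof}

Thus no recursively enumerable system of rules is sound and complete for entailment between prefixes, although two rules suffice for their equivalence. Moreover, no computable function bounds the size of the least finite counterexample to an entailment, although size two suffices under the hypothesis of Theorem \ref{CHAR}.

\section{On relevance in a fixed sentence}\label{FIX}

Let $x,y$ be existential in $\vec Q$, with $x$ in the slash set of $y$. We say that this declaration is \textbf{idle} in the sentence $\vec Q\psi$ if $\vec Q\psi$ and $\vec Q^{y\leftarrow x}\psi$ have the same truth value in all structures. Since falsity is unaffected, this just means that the second sentence entails the first. If there is no broken signalling sequence ending in $x,y$, the declaration is idle in every sentence with prefix $\vec Q$. The next theorem covers all the other cases.

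We use two known results.
\begin{itemize}
\item Validity of IF sentences is many-one equivalent to validity in full second-order logic. The latter is complete for the level $\Pi_2$ of the L\'evy hierarchy \cite{Vaa2001}.
\item For relational first-order sentences without equality and with prefix $\forall\exists\forall$, satisfiability is $\Pi^0_1$-complete and finite satisfiability is $\Sigma^0_1$-complete \cite{BGG97}.
\end{itemize}

\begin{teo}\label{FIXED}
Fix a prefix $\vec Q$ which contains a broken signalling sequence ending in $x,y$. Consider the problem of deciding, given $\psi$, whether the declaration of independence of $y$ from $x$ is idle in $\vec Q\psi$.
\begin{itemize}
\item[(a)] For arbitrary matrices, the problem is many-one equivalent to second-order validity.
\item[(b)] For quantifier-free matrices, it is $\Sigma^0_1$-hard. If only finite structures are considered, it is $\Pi^0_1$-complete.
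\end{itemize}
\end{teo}

\begin{proof}
Write $\vec P=\vec Q^{y\leftarrow x}$.

(a) Entailment between two IF sentences is expressed by the validity of a second-order sentence. For the converse reduction, take $\psi_0$ from Theorem \ref{CHAR}, and let $\chi$ be any IF sentence whose variables are new. The sentence $\vec P(\psi_0\lor\chi)$ is valid.

Consider a winning strategy for $\vec Q(\psi_0\lor\chi)$. If it never chooses $\chi$, it wins $\vec Q\psi_0$, so the structure has one element. If it chooses $\chi$ after some assignment, then substituting that assignment in its functions gives a winning strategy for $\chi$. Conversely, $\eloise$ wins whenever $\chi$ is true. So the declaration is idle if and only if $\chi$ is true in all structures with at least two elements. Truth in all one-element structures is decidable, and we obtain a reduction from the validity of $\chi$.

(b) Let $u=z_0,\dots,z_k=x$ be a signalling chain which avoids $\See_{\vec Q}(y)$, and let $J$ be the set of existential variables in $\See_{\vec Q}(y)$. Let $\theta=\forall y\exists u\forall x\,\beta(y,u,x)$ be a sentence of the class quoted above. With a new unary symbol $K$, put
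\[
\psi=\bigwedge_{z\in J}K(z)\land\big(y=u\lor\neg\beta(y,u,x)\big),
\]
written in negation normal form. If $K$ is empty and $J$ is not, neither $\vec P\psi$ nor $\vec Q\psi$ is true. We disregard such structures. In all others $\vec P\psi$ is true: $\eloise$ copies $u$ along the chain and into $y$, and gives the variables of $J$ a value in $K$.

Suppose that $\theta$ fails in $M$. Then there are an element $b$ and a function $f$ such that $\beta(b,a,f(a))$ fails for all $a$. In $\vec Q\psi$, $\eloise$ wins by playing $y=b$, copying $u$ as far as $z_{k-1}$, playing $x=f(u)$, and treating $J$ as before.

Suppose instead that $\theta$ has a model $M_0$. Let $M$ have domain $M_0\times\{0,1\}$, with the relations pulled back from $M_0$ and with $K$ a singleton. Since $\beta$ does not contain equality, for each $b\in M$ there is an $a\neq b$ such that $\beta(b,a,c)$ holds for all $c$. Assume that $\eloise$ wins $\vec Q\psi$ in $M$, and fix the values of the universal variables other than $u$. Everything that $y$ sees is then constant, so $y$ has a constant value $b$. By playing the corresponding $a$ for $u$, $\abelard$ defeats her, a contradiction.

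Thus the declaration is idle if and only if $\theta$ is unsatisfiable. It is idle over finite structures if and only if $\theta$ has no finite model. The upper bound for finite structures is clear.
\end{proof}

If the prefix is allowed to vary, even the simplest matrices suffice.

\begin{cor}
It is undecidable whether a declaration of independence between existential quantifiers is idle in a given prenex sentence whose matrix is a conjunction of equalities between variables.
\end{cor}

\begin{proof}
In $\varphi_{\mathcal S}$, insert after $\forall\vec x$ a block $\exists\vec x'$, hidden from all the $y_j$, and add the conjuncts $\vec x'=\vec x$. This does not affect truth. Now remove, one at a time, all declarations of independence between existential quantifiers. Each step preserves truth. The last sentence is valid, because $y_j$ then sees $a_j$ or a copy of it. So $\varphi_{\mathcal S}$ is valid if and only if each declaration is idle at the step where it is removed. A decision procedure would thus contradict the proof of Theorem \ref{UNDEC}(c).
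\end{proof}

\section{Final remarks}

Signalling chains give a complete account of the equivalence of regular prefixes, and of entailment as long as no quantifier changes its kind. Once universal quantifiers may become existential, $\eloise$ has to share channels of limited capacity among several signals. Theorem \ref{SPEC} shows that the resulting coding problems can simulate arbitrary computations.

Some questions remain open. We have determined the exact complexity of entailment over finite domains, but for unrestricted entailment we have proved only a lower bound. Prefixes \eqref{FINP} and \eqref{FINQ} show that the two relations differ, so the upper bound does not transfer directly. Likewise, Theorem \ref{FIXED}(b) is exact only over finite structures. Finally, regularity has been assumed throughout. When variables may be requantified, a signal can pass through a variable which the matrix cannot inspect, and our test sentences no longer apply.

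\end{document}
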